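\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=155mm,textheight=230mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ide}{\mathbf{e}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
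\newcommand{\Section}[2]{\par\bigskip\bigskip\noindent{\large #1\,. \ \textsc{#2}}\par\nopagebreak\medskip}

\newtheoremstyle{caps}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.}{.6em}{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand{\proofname}{\normalfont\textsc{Proof}}
\begin{document}

\title{The trace congruences between abelian pseudomeasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper removes the restrictions from the main theorem of Ritter and Weiss [RW9] and proves a converse to it. Throughout, $p$ is a prime number, $p=2$ included, and $L/K$ is a finite Galois extension of totally real number fields with arbitrary group $\Si$. The letter $S$ stands for a finite set of non-archimedean primes of $K$ which contains those above $p$. It need not contain the primes that ramify in $L$. For an intermediate field $F$ we put $\Si_F=G(L/F)$ and write
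\begin{itemize}
\item[] $G_{F,S}$ for the Galois group of the maximal abelian extension of $F$ unramified at the finite primes not above $S$, and $[\fa]\in G_{F,S}$ for the Artin symbol of $\fa$,
\item[] $G_{F,S}^+$ for its quotient by the complex conjugations,
\item[] $\Gamma_F$ for the Galois group of the cyclotomic $\zp$-extension of $F$,
\item[] $\lambda_{F,S}$ for Serre's pseudomeasure on $G_{F,S}$ [Se].
\end{itemize}
For $h\in G_{F,S}$ set $\lambda_h=(1-h)\lambda_{F,S}\in\zp[[G_{F,S}]]$, and let $\tilde\lambda_h$ be the image of $2^{-[F:\Q]}\lambda_h$ in $\qp\otimes\zp[[G_{F,S}^+]]$. We abbreviate $G_S=G_{K,S}$, $H_S=G_{L,S}$ and $H_S^+=G_{L,S}^+$. Extension of ideals induces the transfer maps $\ver_K^F$ and $\ver_F^L$, and $g_F=\ver_K^Fg$ for $g\in G_S$.

Ramification outside $S$ enters through one explicit factor. For a prime $\fq$ of $F$ write $\fq\fo_L=\fr_\fq^{e_\fq}$ with $\fr_\fq$ squarefree, and put
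$$\rho_F=\prod_{\fq\ \text{not above}\ S}\big(1+[\fr_\fq]+\dots+[\fr_\fq]^{e_\fq-1}\big)\in\Z[H_S]\,.$$
Thus $\rho_F=1$ if $S$ contains the ramified primes. Finally, let $a$ be a $\qp$-valued function on the set of subgroups of $\Si$ which is invariant under conjugation, and consider the condition
\begin{equation}
a^*(V):=\sum_{V'\le V}a(V')\ \in\ |V|\,\zp\qquad\text{for all }V\le\Si\,.\tag{$\star$}
\end{equation}
The M\"obius function $\mu$ of the lattice of subgroups satisfies $(\star)$, being defined by $\mu^*(1)=1$ and $\mu^*(V)=0$ for $V\ne1$. So does $a(V)=\#\{\si:\langle\si\rangle=V\}$, for which $a^*(V)=|V|$.

\begin{theorem}
If $a$ satisfies $(\star)$, then, for every $S$ and every $g\in G_S$,
\begin{align}
\sum_{K\subseteq F\subseteq L}a(\Si_F)\,\rho_F\,\ver_F^L(\lambda_{g_F})&\ \in\ \tr_\Si\,\zp[[H_S]]\,,\tag{1}\\
\sum_{K\subseteq F\subseteq L}a(\Si_F)\,\rho_F\,\ver_F^L(\tilde\lambda_{g_F})&\ \in\ \tr_\Si\,\zp[[H_S^+]]\,.\tag{2}
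\end{align}
\end{theorem}

For each given $L/K$ and $p$, these are the only congruences of this form that hold for all $S$.

\begin{theorem}
Every finite set of non-archimedean primes of $K$ is contained in a set $S$ with the following property. If a function $a$ satisfies {\rm(1)} or {\rm(2)} for a single $g\in G_S$ whose image in $\Gamma_K$ is non-trivial, then it satisfies $(\star)$.
\end{theorem}

Behind Theorem A there is a congruence at finite level in which $p$ plays no role. Let $\ff$ be any non-zero integral ideal of $K$, possibly $\fo_K$, and let $\Cl_\ff(F)$ be the strict ray class group of $F$ modulo $\ff\fo_F$. Let $\fc$ be an integral ideal of $K$ whose norm $c$ is prime to $|\Si|$ and to the norm of $\ff$. With $\cn_F$ the absolute norm and $[\ \cdot\ ]$ the ray class, put
$$\theta_F(s)=\big(1-\cn_F(\fc\fo_F)^{1-s}[\fc\fo_F]\big)\sum_{\substack{\fa\subseteq\fo_F\\(\fa,\ff)=1}}\frac{[\fa]}{\cn_F(\fa)^{s}}\ ,\qquad
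\rho_F(s)=\prod_{\fq\nmid\ff}\ \sum_{i=0}^{e_\fq-1}\frac{[\fr_\fq]^i}{\cn_L(\fr_\fq)^{is}}\ .$$

\begin{theorem}
Assume that $a$ takes values in $\Z$ and that $|V|$ divides $a^*(V)$ for all $V\le\Si$. Then, for every integer $s\le0$,
$$\sum_{K\subseteq F\subseteq L}a(\Si_F)\,\rho_F(s)\,\ver_F^L\,\theta_F([L:F]s)\ \in\ \tr_\Si\,\Z[1/c][\Cl_\ff(L)]\,.$$
\end{theorem}

The theorem of [RW9] is (2) in the case where $a=\mu$, $\Si$ is a $p$-group, $S$ contains the ramified primes, and $g$ is specially chosen. It followed the case $|\Si|=p$ in [RW7]. Ritter and Weiss used it in [RW10] to prove the `main conjecture' of equivariant Iwasawa theory, apart from uniqueness, for odd $p$ and vanishing $\mu$-invariant. Kakde's proof [Ka1] rests on related congruences.

The closest later result is [Ka2, Theorem 4], where Kakde allows an arbitrary finite group $\Si$ when $p$ is odd. It is stated for $q$-expansions of Eisenstein series, with coefficients in completed localizations of Iwasawa algebras, and again $a=\mu$ and $S$ contains the ramified primes. Jin [Ji] approaches the case of odd prime degree $p$ through Shintani cones that are permuted by the Galois group, and the idea of using such cones for these congruences is due to that paper. As far as we know, Theorems B and C, and Theorem A with ramification outside $S$, are new in this generality even for $p$-groups. Theorem A also covers $p=2$ for all groups, and it needs no localization. No hypothesis on $\mu$-invariants is made anywhere.

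The proofs use neither modular forms nor the earlier congruences. In \S1 the trace congruences are reduced to membership in a Burnside ring. The main step is Proposition 5 in \S2, which expresses the zeta values of all intermediate fields at once as weighted counts of fixed points in a single finite $\Si$-set. Theorem C follows directly, and Theorem A is deduced in \S3. The proof of Theorem B, in \S4, depends on showing that the pseudomeasures are not divisible by $p$ when $S$ is large. The Remark at the end explains why $\rho_F$ cannot be omitted and what is left open.

\Section{1}{A Burnside ring criterion for trace congruences}

Groups act on the left, and $\St(y)$ is the stabilizer of $y$ in $\Si$. For a finite group $P$, the $p$-adic Burnside ring $B(P)$ is the $\zp$-span of the functions $V\mapsto|X^V|$ on the subgroups of $P$, where $X$ runs through the finite $P$-sets. It is spanned by the functions $m_W^P$ that belong to $X=P/W$. Note that $m_W^P(W)=[N_P(W):W]$, and that $m_W^P(V)=0$ unless $V$ is conjugate to a subgroup of $W$. Part (a) of the first lemma is the well-known criterion of Dress (see [tD, Chapter 1]).

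\begin{lemma}
{\rm(a)} A conjugation invariant $\qp$-valued function $b$ on the subgroups of $P$ is in $B(P)$ if, and only if,
$$\sum_{\si V\in Q/V}b(\langle\si,V\rangle)\in[Q:V]\,\zp$$
whenever $V\trianglelefteq Q\le P$ and $Q/V$ is a $p$-group. In particular $b\in B(P)$ if $b$ has values in $|P|\zp$.

{\rm(b)} If $M'\subseteq M$ are $\Z[P]$-lattices and $[M:M']$ is finite and prime to $p$, then the function $V\mapsto[M^V:M'^V]^{-1}$ is in $B(P)$.
\end{lemma}

\begin{proof}
(a) For $b(V)=|X^V|$ the sum is $[Q:V]$ times the number of orbits of $Q/V$ on $X^V$. Conversely, let $b\neq0$ satisfy the congruences, and let $V$ be of maximal order with $b(V)\ne0$. Taking for $Q/V$ a Sylow $p$-subgroup of $N_P(V)/V$ gives $b(V)\in m_V^P(V)\zp$. Subtract the appropriate multiple of $m_V^P$ and repeat.

(b) Put $b(V)=[M^V:M'^V]$. If $Q/V$ is a $p$-group, it acts on $M^V/M'^V$, which has order prime to $p$. Averaging over $\langle\si V\rangle$ shows that $\si V$ has $b(\langle\si,V\rangle)$ fixed points there. Hence $b\in B(P)$, by (a) and the count of orbits. As $B(P)$ is a closed ring, it also contains $b^{-1}=\lim_n b^{(p-1)p^n-1}$.
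\end{proof}

Let $Y$ be a finite $\Si$-set. We consider families $z=(z_V)_{V\le\Si}$ with $z_V=\sum_yz_V(y)y\in\qp[Y]$. Call $z$ \emph{equivariant} if $z_V$ is supported on $Y^V$ and $\si z_V=z_{\si V\si^{-1}}$ for all $V$ and $\si$. Let $\Omega(Y)$ be the $\zp$-span of the families
$$z(X,\pi)=\Big(\sum_{x\in X^V}\pi(x)\Big)_V\ ,\qquad\pi:X\to Y\ \text{ a map of finite $\Si$-sets}.$$
A $\Si$-map $Y\to Y'$ takes $\Omega(Y)$ into $\Omega(Y')$. Passing to the fibre over $y$ identifies $\Si$-sets over the orbit of $y$ with $\St(y)$-sets. Therefore, for an equivariant family $z$,
\begin{equation}
z\in\Omega(Y)\iff \big(z_V(y)\big)_{V\le\St(y)}\in B(\St(y))\ \text{ for all }y\in Y.\tag{1.1}
\end{equation}

Now let $A$ be a profinite abelian group, written multiplicatively, on which $\Si$ acts. A \emph{finite quotient} of $A$ is a quotient by a $\Si$-stable open subgroup. A family in $\qp\otimes\zp[[A]]$ is called equivariant, or is said to be in $\Omega(A)$, if its image in every finite quotient has the corresponding property. Products of $\Si$-sets show that $\Omega(A)$ is a closed subring of $\prod_V\zp[[A]]$. We call $z\in\Omega(A)$ \emph{non-degenerate} if for every $V$ there is an element $y$ of a finite quotient of $A$ with $\St(y)=V$ and $z_V(y)\in\zp^\times$.

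\begin{lemma}
Let $z\in\Omega(A)$. If $a$ satisfies $(\star)$, then $\sum_Va(V)z_V\in\tr_\Si\,\zp[[A]]$. If $z$ is non-degenerate, the converse holds as well.
\end{lemma}

\begin{proof}
For $z=z(X,\pi)$ we have
\begin{equation}
\sum_Va(V)z_V=\sum_{x\in X}a^*(\St(x))\,\pi(x)=\tr_\Si\sum_{x\in\Si\backslash X}\frac{a^*(\St(x))}{|\St(x)|}\,\pi(x)\,.\tag{1.2}
\end{equation}
This proves the first assertion in each finite quotient, and then in $\zp[[A]]$ by compactness.

For the converse we use induction on $|V|$. Take $y$ with $\St(y)=V$ and $z_V(y)\in\zp^\times$. By (1.1) the function $V'\mapsto z_{V'}(y)$ on the subgroups of $V$ has the form $\sum_{W\le V}n_Wm_W^V$, with $n_W\in\zp$ and $n_V=z_V(y)$. So the coefficient of $y$ in $\sum_{V'}a(V')z_{V'}$ is $\sum_{W\le V}n_W[V:W]a^*(W)$. The coefficient of $y$ in a trace lies in $|V|\zp$, and by induction so do the terms with $W\ne V$. Hence $a^*(V)\in|V|\zp$.
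\end{proof}

We shall have to cancel Euler factors. For $h\in A$ and $O\subseteq\Si$ put $h_O=\prod_{\si\in O}\si h$. For $u\in\zp^\times$ define the family $\ee(u,h)$ by
$$\ee_V(u,h)=\prod_{O\in V\backslash\Si}(1-u\,h_O)\,.$$

\begin{lemma}
Let $\kappa:A\to\Gamma\simeq\zp$ be a continuous $\Si$-invariant epimorphism, let $u\in\zp^\times$, and let $h\in A$ have $\kappa(h)\ne1$.

{\rm(a)} The element $1-uh$ is not a zero divisor in $\Fp[[A]]$.

{\rm(b)} If $z$ is an equivariant family in $\qp\otimes\zp[[A]]$ with $\ee(u,h)z\in\Omega(A)$, then $z\in\Omega(A)$.
\end{lemma}

\begin{proof}
(a) An $\Fp$-valued measure $\nu$ killed by $1-uh$ is invariant under $h^{p-1}$. Given an open subgroup $U$, choose a positive power $h'\in U$ of $h^{p-1}$, and then an open subgroup $U'\le U$ modulo which the order of $h'$ is divisible by $p$. The cosets of $U'$ inside a coset $xU$ fall into $\langle h'\rangle$-orbits of length divisible by $p$. So $\nu(xU)=0$.

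(b) We first check that $\ee=\ee(u,h)$ is in $\Omega(A)$. By continuity we may take $-u$ to be a positive integer. Then $\ee=z(X,\pi)$, where $X$ is the set of maps $\phi:\Si\to\{0,1,\dots,-u\}$ and $\pi(\phi)=\prod_{\phi(\si)\ne0}\si h$.

Every finite quotient of $A$ is a quotient of some $A/U$ with $U$ open in $\ker\kappa$ and $\Si$-stable. So we may assume that $\ker\kappa$ has finite order $n$. Then $A_0=A^n\simeq\zp$ is open in $A$ and embeds in $\Gamma$, hence is fixed by $\Si$. As a $\Si$-set, $A=A_0\times Y$, where $Y$ is the preimage of a set of representatives of $\Gamma/\kappa(A_0)$. Therefore $\Omega(A)=\Lambda\otimes_{\zp}\Omega(Y)$ is a free module over $\Lambda=\zp[[A_0]]$.

Let $d\in\Lambda$ be the determinant of multiplication by $\ee$ on the free $\Lambda$-module $\prod_V\zp[[A]]$. This map is injective modulo $p$ by (a), so $p\nmid d$. By Cayley--Hamilton, $d\in\ee\,\Omega(A)$, whence $dz\in\Omega(A)$. On the other hand $p^jz\in\Omega(A)$ for some $j$, by (1.1) and Lemma 1(a). Since $p$ is a prime element of $\Lambda$ and $\Omega(A)$ is free, $z\in\Omega(A)$.
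\end{proof}

\Section{2}{Zeta values as counts of fixed points}

From now on $V$ and $F$ correspond to each other by $V=\Si_F$. In this section $\fc$ is an integral ideal of $K$ whose norm $c$ is prime to $|\Si|$, and $f$ is a positive integer prime to $c$.

Let $I$ be the set of non-zero integral ideals of $L$. Each $\fa\in I^V$ is uniquely of the form
\begin{equation}
\fa=\fr\cdot\fa_F\fo_L\ ,\qquad\fa_F\subseteq\fo_F\ ,\quad\fr=\prod_\fq\fr_\fq^{i_\fq}\ ,\quad0\le i_\fq<e_\fq\,.\tag{2.1}
\end{equation}
This is the origin of $\rho_F$. We say that a bounded function $\ve:I^V\to\Q$ has \emph{period} $f$ if $\ve(\beta\fa)=\ve(\fa)$ for all $\fa\in I^V$ and all totally positive $\beta\in F\cap(1+f\fa^{-1})$. For such $\beta$ we have $\beta\fa+f\fo_L=\fa+f\fo_L$. So the characteristic function of a strict ray class of $L$ has period $f$ if the modulus divides $f$; here its value is $0$ on the ideals not prime to the modulus. For $\ve$ of period $f$ and $\mathrm{Re}\,s>1$ put
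$$\Delta_V(s,\ve)=\sum_{\fa\in I^V}\ve(\fa)\cn_L(\fa)^{-s}-\cn_F(\fc\fo_F)\sum_{\fa\in I^V}\ve(\fc\fa)\cn_L(\fc\fa)^{-s}\,.$$

We evaluate this series by the method of Shintani and Cassou-Nogu\`es, from which we quote two facts. Let $\mathcal P$ be the set of totally positive elements of $L\otimes\R$.
\begin{itemize}
\item[(S1)] There is a fan of rational polyhedral cones with support $\mathcal P\cup\{0\}$ which is locally finite on $\mathcal P$ and stable under the totally positive units ([Sh], [AMRT, Chapter II]).
\item[(S2)] Let $v_1,\dots,v_r\in L$ be totally positive and linearly independent over $\Q$, let $\alpha\in\sum_i\Q_{>0}v_i$, and let $\zeta_1,\dots,\zeta_r$ be roots of unity different from $1$. Then
$$\sum_{m_1,\dots,m_r\ge0}\zeta_1^{m_1}\cdots\zeta_r^{m_r}\,\cn_L\Big(\alpha+\sum m_iv_i\Big)^{-s}$$
extends to an entire function. If $k\ge0$ is an integer and $\cn_L(\alpha+\sum m_iv_i)^k=\sum_jb_j\prod_i\binom{m_i}{j_i}$, then its value at $s=-k$ is the Abel sum $\sum_jb_j\prod_i\zeta_i^{j_i}(1-\zeta_i)^{-j_i-1}$ ([Sh], [CN], [Kz]).
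\end{itemize}

Let $\mathcal G$ be the group of the maps $x\mapsto\alpha\si(x)$ on $L$, with $0\ll\alpha\in L$ and $\si\in\Si$. Let $\mathcal Y$ be the set of pairs $(\fb,\xi)$, where $\fb$ is a fractional ideal of $L$ and $\xi\ne1$ is a character of the additive group $\fb/\fc\fb$. The group $\mathcal G$ acts on $\mathcal Y$ by $\gamma(\fb,\xi)=(\gamma\fb,\xi\circ\gamma^{-1})$, with finitely many orbits. The cones will be chosen separately for each orbit. For the analogous use of one additive character at a time, without Galois action, compare [BHYY].

\begin{lemma}
Let $G$ be the stabilizer in $\mathcal G$ of $(\fb,\xi)\in\mathcal Y$. Then $\mathcal P$ is a disjoint union of cones $C=\sum_{i=1}^r\R_{>0}v_i$, which are permuted by $G$ with finitely many orbits, such that

{\rm(a)} an element of $G$ that maps $C$ to itself fixes $C$ pointwise,

{\rm(b)} the $v_i$ are linearly independent totally positive elements of $f\fb$ with $\xi(v_i)\ne1$.
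\end{lemma}

\begin{proof}
The kernel of $G\to\Si$ has finite index in the group of totally positive units. So the fan of (S1) has finitely many translates under $G$, and their common refinement is $G$-stable. Subdivide it barycentrically, taking as barycentre of a cone the sum of the primitive vectors of $\fb$ on its edges. The result is a $G$-stable locally finite simplicial fan $\Phi$. It satisfies (a), because the edges of a cone of $\Phi$ come from cones of different dimensions. By the unit theorem there is a compact convex set $R\subset\mathcal P$ such that the translates of its interior under $G\times\R_{>0}$ cover $\mathcal P$. In particular $G$ has finitely many orbits on $\Phi$.

To achieve (b) we move the edges. Let $v\in\fb$ be the primitive vector on an edge. Its stabilizer $G_v$ embeds in $\Si$, so has order prime to $c$. If $x\in\fb$ has $\xi(x)\ne1$, then $u_v=\sum_{\gamma\in G_v}\gamma x$ is fixed by $G_v$, and $\xi(u_v)=\xi(x)^{|G_v|}\ne1$. Make this choice for one $v$ in each $G$-orbit and put $u_{\gamma v}=\gamma u_v$. Let $u:\mathcal P\to L\otimes\R$ be the map that is linear on each cone of $\Phi$ and sends $v$ to $u_v$. It commutes with $G\times\R_{>0}$ and is Lipschitz on $R$.

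Let $M$ be a large multiple of $c$ and $\phi(x)=x+u(x)/M$. Then $u/M$ has Lipschitz constant less than $1$ on $R$, so $\phi$ is injective and open on the interior of $R$. Moreover each coordinate of $\phi(x)$ lies between one half and twice the same coordinate of $x$. This holds first for $x\in R$ and then, by equivariance, for all $x\in\mathcal P$. Thus $\phi:\mathcal P\to\mathcal P$ is a proper local homeomorphism, hence a covering map. As $\mathcal P$ is convex, $\phi$ is a homeomorphism.

The images under $\phi$ of the relatively open non-zero cones of $\Phi$ therefore partition $\mathcal P$, are simplicial, and satisfy (a). They are generated by the vectors $f(Mv+u_v)$, on which $\xi$ takes the values $\xi(u_v)^f\ne1$.
\end{proof}

\begin{proposition}
For every integer $k\ge0$ there are a finite $\Si$-set $X$, a $\Si$-map $X\to I$, $x\mapsto\fa_x$, and a $\Si$-invariant function $w:X\to\Z[1/c]$ with the following property. For every $V\le\Si$ and every $\ve:I^V\to\Q$ of period $f$, the function $\Delta_V(s,\ve)$ is entire and
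$$\Delta_V(-k,\ve)=\sum_{x\in X^V}w(x)\,\ve(\fa_x)\,.$$
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the $\Si$-set of all $(\fb,\xi)\in\mathcal Y$ with $1\in\fb$, that is, with $\fb^{-1}\in I$. We first show that
\begin{equation}
-\Delta_V(s,\ve)=\sum_{(\fb,\xi)\in\mathcal X^V}\xi(1)\,\ve(\fb^{-1})\,\cn_L(\fb^{-1})^{-s}\,.\tag{2.2}
\end{equation}
Let $\fb^{-1}\in I^V$. As $|V|$ is prime to $c$, restriction identifies the $V$-invariant characters of $\fb/\fc\fb$ with the characters of $(\fb/\fc\fb)^V=\fb^V/\fc\fb^V$. This group has order $\cn_F(\fc\fo_F)$, since $\fb^V$ is a fractional ideal of $F$, and it contains the class of $1$. So the sum of $\xi(1)$ over the invariant $\xi\ne1$ is $\cn_F(\fc\fo_F)-1$ if $\fc$ divides $\fb^{-1}$, and is $-1$ otherwise. This gives (2.2).

Next we parametrize $\mathcal X$. Let $y=(\fb,\xi)$ run through representatives of $\mathcal G\backslash\mathcal Y$. For each $y$, with stabilizer $G$, let $C$ run through representatives of the $G$-orbits of cones in Lemma 4. Let $P_C$ be the image in $\Si$ of the stabilizer $G_C$ of $C$. If $\gamma\in G_C$ has image $\tau$, then $\gamma=\alpha\tau\alpha^{-1}$ for every $\alpha\in C\cap L$, because $\gamma$ fixes $\alpha$. It follows that $P_C$ fixes $\alpha^{-1}y$, and that it fixes $\alpha'/\alpha$ for all $\alpha,\alpha'\in C\cap L$. We claim that the $\Si$-map
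\begin{equation}
\coprod_{y,\,C}\ \Si/P_C\times(C\cap\fb)\longrightarrow\mathcal X\ ,\qquad(\si P_C,\alpha)\longmapsto\si\alpha^{-1}y\,,\tag{2.3}
\end{equation}
is bijective, where $\Si$ acts on the first factor only.

Indeed, the elements $\si\alpha^{-1}$, $\si\in\Si$, are precisely those elements of $\mathcal G$ that send $\alpha$ to $1$. So every element of $\mathcal X$ is $\si\alpha^{-1}y$ with $0\ll\alpha\in\fb$. Multiplying $\si\alpha^{-1}$ on the right by $\gamma^{-1}\in G$ replaces $\alpha$ by $\gamma(\alpha)$, which proves surjectivity. If $\si\alpha^{-1}y=\si'\alpha'^{-1}y$ with $\alpha\in C$ and $\alpha'\in C'$, then $\gamma=\alpha'\si'^{-1}\si\alpha^{-1}$ is in $G$ and sends $\alpha$ to $\alpha'$. Hence $C=C'$, $\gamma\in G_C$, $\alpha=\alpha'$ and $\si'^{-1}\si\in P_C$.

Let $X$ be the finite subset of the left side of (2.3) on which $\alpha=\sum t_iv_i$ with $0<t_i\le1$. For $x=(\si P_C,\alpha)\in X$ put $\fa_x=\si(\alpha\fb^{-1})$. Then $\mathcal X^V$ consists of the elements $(\si P_C,\alpha_m)$, where $x\in X^V$ and $\alpha_m=\alpha+\sum m_iv_i$ with integers $m_i\ge0$. The integral ideal belonging to such an element is $\beta\fa_x$, with $\beta=\si(\alpha_m/\alpha)$. This $\beta$ is totally positive and is fixed by $\si P_C\si^{-1}\ge V$. It lies in $1+f\fa_x^{-1}$, since $v_i\in f\fb$. So (2.2) becomes
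$$\Delta_V(s,\ve)=\sum_{x\in X^V}w_s(x)\,\ve(\fa_x)\ ,\qquad w_s(x)=-\xi(\alpha)\sum_m\prod_i\xi(v_i)^{m_i}\cdot\cn_L(\alpha_m\fb^{-1})^{-s}\,.$$
The function $w_s(x)$ is independent of $\si$, $V$ and $\ve$, and it is entire by (S2). The polynomial $m\mapsto\cn_L(\alpha_m\fb^{-1})^k$ is integer valued, and the $1-\xi(v_i)$ are units in $\Z[1/c,\zeta_c]$, where $\zeta_c$ is a primitive $c$-th root of unity. Hence $w_{-k}(x)\in\Z[1/c,\zeta_c]$.

Finally, (2.2) stays true if a fixed automorphism of $\Q(\zeta_c)$ is applied to all the values $\xi(1)$, and the same computation then yields the conjugates of the $w_{-k}(x)$. Thus $\Delta_V(-k,\ve)\in\Q$. We obtain $w$ by applying to $w_{-k}$ a $\Q$-linear map $\Q(\zeta_c)\to\Q$ that fixes $1$ and takes $\Z[\zeta_c]$ to $\Z$.
\end{proof}

We can now prove Theorem C. Take $f=\cn_K(\ff)$ and $k=-s$. By (2.1), the coefficient of a ray class in $\rho_F(s)\,\ver_F^L\theta_F([L:F]s)$ is $\Delta_V(s,\ve)$, with $\ve$ the characteristic function of that class. Let $X'\subseteq X$ be the set of $x$ with $\fa_x$ prime to $\ff$. By Proposition 5, the sum in the theorem equals
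$$\sum_{x\in X'}w(x)\,a^*(\St(x))\,[\fa_x]\,.$$
As in (1.2), this is the trace of an element of $\Z[1/c][\Cl_\ff(L)]$.\qed

\Section{3}{Passage to pseudomeasures\,: proof of Theorem A}

We write $\cn_F$ also for the continuous character $G_{F,S}\to\zp^\times$ that sends $[\fa]$ to $\cn_F(\fa)$. An element of $G_{F,S}$ has non-trivial image in $\Gamma_F$ exactly when its image under $\cn_F$ has infinite order. For a locally constant function $\ve$ on $G_{F,S}$ let $\zeta_{F,S}(1-k,\ve)$ be the corresponding linear combination of partial zeta values. By [DR] and [Se], $\lambda_h$ is the $\zp$-valued measure that satisfies
\begin{equation}
\int\ve\,\cn_F^k\,d\lambda_h=\zeta_{F,S}(1-k,\ve)-\cn_F(h)^k\,\zeta_{F,S}(1-k,\ve(h\,\cdot\,))\qquad(k\ge1)\,.\tag{3.1}
\end{equation}
Any one value of $k$ determines $\lambda_h$. We use the following standard consequences. The measure $\lambda_h$ depends continuously on $h$, and $(1-h')\lambda_h=(1-h)\lambda_{h'}$. If ramification is allowed at one more prime $\fq$ of $F$, then the new measure has image $(1-\cn_F(\fq)^{-1}[\fq])\lambda_h$ on $G_{F,S}$. Finally $c_v\lambda_h=\lambda_h$ for the complex conjugation $c_v$ at each real place $v$, because $L(-1,\chi)=0$ unless $\chi$ is totally even.

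For $g\in G_S$ we form the two equivariant families
$$z_V=\rho_F\,\ver_F^L(\lambda_{g_F})\in\zp[[H_S]]\ ,\qquad\tilde z_V=\rho_F\,\ver_F^L(\tilde\lambda_{g_F})\in\qp\otimes\zp[[H_S^+]]\,.$$

\begin{proposition}
The family $z$ is in $\Omega(H_S)$.
\end{proposition}

\begin{proof}
By continuity we may assume that $g=[\fc]$, where the norm of the integral ideal $\fc$ is prime to $|\Si|$ and to the rational primes below $S$. Fix a finite quotient $Y$ of $H_S$ and an integer $n\ge1$. Let $f$ be a power of the product of the rational primes below $S$ which is divisible by $p^n$ and by the conductor of $Y$.

Define $\omega_F:G_{F,S}\to\{1,\dots,p^n\}$ by $\omega_F\,\cn_F\equiv1\bmod p^n$. For $y\in Y$ let $\delta_y$ be the characteristic function of the coset $y\subseteq H_S$. For $\fa\in I^V$, written as in (2.1), put
$$\ve_{V,y}(\fa)=\delta_y([\fa])\,\omega_F([\fa_F])$$
if $\fa$ is prime to $S$, and $\ve_{V,y}(\fa)=0$ otherwise. This function has period $f$. Apply (3.1), with $k=1$, to the functions $h\mapsto\delta_y([\fr]\,\ver_F^Lh)\,\omega_F(h)$, and sum over the ideals $\fr$ of (2.1) that are prime to $S$. This gives
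$$z_V(y)\equiv\Delta_V(0,\ve_{V,y})\mod p^n.$$
Take $X$ and $w$ from Proposition 5 with $k=0$, and discard the $x$ for which $\fa_x$ is not prime to $S$. Then the image of $z$ in $Y$ is congruent modulo $p^n$ to the image, under $x\mapsto[\fa_x]$, of the family
$$\Big(\sum_{x\in X^V}w(x)\,\cn_F((\fa_x)_F)^{-1}\,x\Big)_V\,.$$
In (2.1) we have $(\fa^{-1})^V=\fa_F^{-1}$, and so $\cn_F(\fa_F)=[(\fa^{-1})^V:\fo_L^V]$. By Lemma 1(b) and (1.1), the displayed family is therefore in $\Omega(X)$. As $n$ is arbitrary and $\Omega(Y)$ is closed, the image of $z$ is in $\Omega(Y)$.
\end{proof}

It remains to divide by $2^{[F:\Q]}$, which matters when $p=2$. Let $C_\infty\le H_S$ be generated by the complex conjugations, so that $H_S^+=H_S/C_\infty$. We say that $S$ \emph{separates signs} if $|C_\infty|=2^{[L:\Q]}$. This property persists when $S$ is enlarged.

Any $S$ can be made to separate signs by adding primes that split completely in $L$. Namely, for each non-trivial class in $\fo_L^\times/\fo_L^{\times2}$ choose, by Chebotarev's theorem, a prime of $L$ outside $S$, split completely over $K$, modulo which the class is not a square. A unit that is $\equiv1$ modulo all these primes is a square, hence totally positive. So the group of all sign vectors embeds in the strict ray class group modulo their product.

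\begin{proposition}
The family $\tilde z$ is in $\Omega(H_S^+)$. If $S$ separates signs and $\tilde z$ is non-degenerate, then $z$ is non-degenerate.
\end{proposition}

\begin{proof}
Assume first that $S$ separates signs. Since $\Si$ permutes the real places of $L$ freely, $C_\infty$ is then a free $\mathbb F_2[\Si]$-module. The group $C_\infty^V$ has order $2^{[F:\Q]}$ and is generated by the elements $\prod_{v'|v}c_{v'}=\ver_F^L(c_v)$. So $z_V$ is invariant under $C_\infty^V$.

Let $Y$ be a finite quotient of $H_S$ in which $C_\infty$ embeds, and let $\bar y\in Y/C_\infty$ have stabilizer $P$. As $H^1(P,C_\infty)=0$, there is a preimage $y\in Y$ of $\bar y$ with $\St(y)=P$. For $V\le P$, the preimages of $\bar y$ that are fixed by $V$ form the coset $yC_\infty^V$. Consequently
\begin{equation}
\tilde z_V(\bar y)=z_V(y)\qquad\text{for all }V\le P\,.\tag{3.2}
\end{equation}
The groups $Y/C_\infty$ are cofinal among the finite quotients of $H_S^+$. Thus $\tilde z\in\Omega(H_S^+)$, by (1.1) and Proposition 6. The second assertion also follows from (3.2). For if an element of a finite quotient has stabilizer $V$ and its coefficient in $\tilde z_V$ is a unit, then in each larger finite quotient some preimage has the same two properties.

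For general $S$, choose $S'\supseteq S$ separating signs, such that the primes of $S'\setminus S$ split completely in $L$. Lift $g$ to $G_{S'}$. Let $\fq\in S'\setminus S$ and let $\fQ$ be a prime of $L$ above it. The primes of $F$ above $\fq$ have norm $\cn_L(\fQ)$, and they extend to the ideals $\prod_{\si\in O}\si\fQ$ with $O\in V\backslash\Si$. So the family for $S'$ has image
\begin{equation}
\tilde z\cdot\prod_{\fq\in S'\setminus S}\ee\big(\cn_L(\fQ)^{-1},[\fQ]\big)\tag{3.3}
\end{equation}
on $H_S^+$. This product is in $\Omega(H_S^+)$ by the first case. Lemma 3(b), applied to $\kappa:H_S^+\to\Gamma_L$, removes the factors one at a time.
\end{proof}

Theorem A now follows from Propositions 6 and 7 and Lemma 2.\qed

\Section{4}{The converse\,: auxiliary primes}

By Lemma 2 we have to make $z$ and $\tilde z$ non-degenerate. The first step is to find a single $L$-value that is not divisible by $p$. We get it from genus theory in a cyclic extension of large degree, choosing the ramified primes as is customary for Kolyvagin systems [MR]. Characters have values in $\overline\Q\subset\overline\Q_p$, the valuation is normalized by $v_p(p)=1$, and $L(s,\chi)$ is the primitive $L$-function.

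\begin{lemma}
Every totally real field $F$, of degree $n$ say, has a totally odd ray class character $\chi$ such that

{\rm(a)} $v_p(2^{-n}L(0,\chi))<1$,

{\rm(b)} $1-\chi(\fp)$ is a $p$-adic unit for all $\fp\mid p$,

{\rm(c)} $\chi\cn_F$ is non-trivial modulo the maximal ideal of $\overline\Z_p$.
\end{lemma}

\begin{proof}
Put $d=2$ if $p$ is odd, and $d=3$ if $p=2$. By the Grunwald--Wang theorem there is a cyclic extension $E/F$ of degree $d$ in which all primes above $p$ are inert and some other finite prime ramifies, and which is totally imaginary if $p$ is odd. Then $E\cap F(\mu_p)=F$. Set $D=G(E/F)$ and $\ide=1-\frac1d\sum_{\delta\in D}\delta\in\zp[D]$. Dimensions are taken over the field $\ide\Fp[D]$, which is $\Fp$ or $\mathbb F_4$.

Let $\Sel\le E^\times/E^{\times p}$ consist of the classes of elements that generate the $p$-th power of an ideal, and let $\Sel^+$ be the subgroup of those which are positive at all real places. Put $\mathcal A=\ide(\Cl^+(E)/p)$, with $\Cl^+$ the strict class group, and $r=\dim\mathcal A$. The exact sequences
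\begin{gather*}
1\to\fo_E^\times/p\to\Sel\to\Cl(E)[p]\to1\,,\\
1\to\Sel^+\to\Sel\to(E\otimes\R)^\times/p\to\Cl^+(E)/p\to\Cl(E)/p\to1
\end{gather*}
give $\dim\ide\Sel^+-r=\dim\ide(\fo_E^\times/p)-\dim\ide((E\otimes\R)^\times/p)$. For odd $p$ the last term is $0$, and for $p=2$ both terms on the right equal $n$. So $\dim\ide\Sel^+\ge r$.

\emph{Choice of primes.} Fix $m\ge2$. Let $N$ be obtained from $F(\mu_{p^m})$ by adjoining the $p^m$-th roots of all $\alpha\in F^\times$ that generate the $p^m$-th power of an ideal. This is a finite Galois extension of $F$, of $p$-power degree over $F(\mu_p)$. Hence $E\cap N=F$.

We claim that there are primes $\fq_1,\dots,\fq_r\nmid p$ of $F$, split completely in $EN$, and primes $\fQ_i\mid\fq_i$ of $E$, such that the $\ide[\fQ_i]$ are a basis of $\mathcal A$ and
\begin{equation}
\ide\Sel^+\longrightarrow\bigoplus_i\ide\big((\fo_E/\fq_i)^\times/p\big)\quad\text{is onto.}\tag{4.1}
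\end{equation}
Each summand here is a line. Suppose that $j<r$ primes have been found for which the $\ide[\fQ_i]$ are independent and the map is onto. Choose a non-zero homomorphism $\mathcal A\to\Fp$ that kills these $\ide[\fQ_i]$, and a non-trivial element of the kernel of the map. They define classes in $H^1(E,\Fp)$ and $H^1(E,\mu_p)$, neither of which is $D$-invariant. Now $D=G(EN/N)$ acts trivially on $H^1(G(EN/E),\Fp)$ and on $H^1(G(EN/E),\mu_p)$. So both classes restrict to non-trivial homomorphisms on the absolute Galois group of $EN$. A group is not the union of two proper subgroups, so some element lies outside both kernels. By Chebotarev's theorem it is a Frobenius element on the finite extension concerned, and this provides $\fQ_{j+1}$. The claim follows.

By (4.1) and class field theory, $\mathcal A$ is also the $\ide$-part of the Galois group of the maximal elementary abelian $p$-extension of $E$ unramified at the finite primes not above $\fq_1,\dots,\fq_r$. Choose one more prime $\fq_0\nmid p$ of $F$, split completely in $N$ and inert in $E$.

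\emph{A cyclic CM extension.} For $0\le i\le r$ take a character of order $p^m$ of the local units at $\fq_i$, and extend it trivially to $\mathcal U=(F\otimes\R)^\times\times\prod_v\fo_v^\times$. Suppose that $u\in\mathcal U$ is the product of $\alpha\in F^\times$ and the $p^m$-th power of an id\`ele. Then $\alpha$ is a $p^m$-th power in $N$, so $u$ is a $p^m$-th power at $\fq_i$, and our character kills $u$. It therefore extends to an id\`ele class character $\psi_i$ of order $p^m$.

Let $\psi$ be $\psi_0\cdots\psi_r$, multiplied by the character of $F(\sqrt{-1})/F$ if $p=2$. The field $F'$ cut out by $\psi$ is cyclic of degree $p^m$ over $F$. It is totally real for odd $p$, and CM for $p=2$. In both cases $M=EF'$ is a CM field, and $G(M/F)=D\times\Pi$ with $\Pi=G(M/E)$. The primes above $\fq_1,\dots,\fq_r$ are totally ramified in $M/E$. Every other finite prime that ramifies in $M/E$ is inert in $E/F$.

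\emph{Its class group.} Let $\mathcal A_M=\ide(\Cl(M)\otimes\zp)$. Let $M'/M$ be the unramified extension whose group is the group of $\Pi$-coinvariants of $\mathcal A_M/p$. It is Galois over $F$. As $\Pi$ is cyclic, $T=G(M'/E)$ is abelian, and $\ide T=G(M'/M)$. The inertia group in $T$ of a prime that is inert in $E/F$ is $D$-stable and embeds in $\Pi$, so it is killed by $\ide$. Therefore the quotient $\ide T$ of $T$ is a quotient of $\mathcal A$.

The primes of $M$ above $\fq_1,\dots,\fq_r$ have residue degree $1$ over $E$. By the choice of the $\fQ_i$, their Frobenius elements generate $\ide T$. By Nakayama's lemma the $\ide$-parts of their classes generate $\mathcal A_M$ over $\zp[\Pi]$. But these $dr$ primes are fixed by $\Pi$, and their $p^m$-th powers come from $E$. Writing $h$ for class numbers, we conclude that
$$v_p(h_M/h_{F'})=v_p(|\mathcal A_M|)\le dr\,(m+v_p(h_E))\,.$$

\emph{Its $L$-values.} For a CM field $M$ abelian over $F$, the analytic class number formula reads
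$$h_M/h_{M^+}=Q_M\,w_M\prod_{\chi\ \mathrm{odd}}2^{-n}L(0,\chi)\,,$$
where $Q_M\in\{1,2\}$ and $w_M$ is the number of roots of unity in $M$. In our case exactly $p^m$ of the odd characters are non-trivial on $D$. If $p$ is odd, these are all the odd characters, and $M^+=F'$. If $p=2$, we divide by the formula for $F'$, and use $w_{F'}\mid w_M$ and $v_2(h_{F'^+})\le v_2(h_{M^+})$; the latter holds because $[M^+:F'^+]=3$. In either case, summing over these $p^m$ characters,
$$\sum_\chi v_p(2^{-n}L(0,\chi))\le dr\,(m+v_p(h_E))+1\,.$$
Since $E$ and $r$ do not depend on $m$, the right side is less than $p^m$ for large $m$. Then one of the $\chi$ satisfies (a). It is congruent to a faithful character of $D$. So (b) holds because the primes above $p$ are inert in $E$, and (c) holds because $E\not\subseteq F(\mu_p)$.
\end{proof}

\begin{proposition}
If $S$ is sufficiently large and $g\in G_S$ has non-trivial image in $\Gamma_K$, then no $\tilde z_V$ is divisible by $p$.
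\end{proposition}

\begin{proof}
We may assume that $S$ contains the ramified primes, so that $\rho_F=1$. Fix $F$ and take $\chi$ from Lemma 8. Let $G_F^+=\varprojlim_SG_{F,S}^+$, and let $J$ be the image of $G_F^+$ in $\overline\Z_p^\times\times\Gamma_F$ under $\chi\cn_F$ and the projection. Let $T_0$ be the set of primes of $F$ dividing $p$ or the conductor of $\chi$. For a finite set $T\supseteq T_0$ of primes of $F$, the group $J$ is a quotient of $G_{F,T}^+$. For $h\in G_{F,T}$ the measure $\tilde\lambda_h$ is integral, by Proposition 7 for $L=K=F$. Let $\nu_{T,h}$ be its image in $\Fp[[J]]$.

Choose $h_0\in G_{F,T_0}$ such that $1-\chi\cn_F(h_0)$ is a unit. By (3.1) and Lemma 8, the integral of $\chi\cn_F$ against $\tilde\lambda_{h_0}$ has valuation less than $1$. So $\nu_{T_0,h_0}\ne0$. Moreover
$$(1-h_0)\,\nu_{T,h}=(1-h)\prod_{\fq\in T\setminus T_0}(1-\cn_F(\fq)^{-1}[\fq])\cdot\nu_{T_0,h_0}\,.$$
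By Lemma 3(a), $\nu_{T,h}\ne0$ whenever $h$ has non-trivial image in $\Gamma_F$. This applies to $h=g_F$, since $\cn_F(g_F)=\cn_K(g)^{[F:K]}$.

It remains to see that, for large $S$, the kernel of $\ver_F^L:G_{F,S}^+\to H_S^+$ has trivial image in $J$. This kernel is killed by $[L:F]$, so its image is finite, and the image decreases as $S$ grows. By compactness it suffices to show that $\ver_F^L:G_F^+\to G_L^+$ is injective. This is classical, and we recall the reason. We have $G_F^+=\mathcal C_F/\mathcal D_F$, where $\mathcal C_F$ is the group of finite id\`eles modulo $F^\times$ and $\mathcal D_F=\overline{F^\times}/F^\times$. By Chevalley's theorem [Ch] the closure of $\fo_F^\times$ is its profinite completion, so $\mathcal D_F\simeq\fo_F^\times\otimes(\hat\Z/\Z)$ is uniquely divisible. The same holds for $L$, and $\mathcal C_F$ embeds in $\mathcal C_L$. An element of $\mathcal C_F\cap\mathcal D_L$ is the norm of its unique $[L:F]$-th root in $\mathcal D_L$, so it lies in $\mathcal D_F$.
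\end{proof}

One more prime moves part of the support of $\tilde z_V$ away from the points with larger stabilizer.

\begin{proposition}
Every finite set of non-archimedean primes of $K$ is contained in a set $S'$ such that, for all $g'\in G_{S'}$ with non-trivial image in $\Gamma_K$, the family $\tilde z$ belonging to $S'$ and $g'$ is non-degenerate.
\end{proposition}

\begin{proof}
Let $\ell$ be an odd prime greater than $|\Si|^2$ times the number of subgroups of $\Si$. There is a character of $L$ of order $\ell$ whose $\Si$-conjugates are linearly independent over $\mathbb F_\ell$. Indeed, by Grunwald--Wang we can make it non-trivial at one prime split completely over $K$ and trivial at the other conjugates of that prime. Choose $S$, containing the given set, so large that this character factors through $H=H_S^+$ and that Proposition 9 applies. Then every element of $\Z[\Si]$ not divisible by $\ell$ has a kernel of index at least $\ell$ in $H$.

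Fix $g\in G_S$ with non-trivial image in $\Gamma_K$. Let $\nu_V\ne0$ be the image of $\tilde z_V$ in $\Fp[[H]]$, and let $y_V$ be a point of its support. Let $Z_V$ be the closed set of those points of $H$ that are fixed by some $\si\notin V$. We claim that there is an $h\in H$ with
\begin{equation}
y_Vh_V\notin Z_V\quad\text{and}\quad y_Vh_Vh_{V\tau}^{-1}\notin Z_V\qquad\text{for all $V$ and all }\tau\notin V.\tag{4.2}
\end{equation}
Put $\hat V=\sum_{\si'\in V}\si'$. The $h$ for which one of these points is fixed by a given $\si\notin V$ lie in one coset of the kernel of $(\si-1)\hat V$ or of $(\si-1)\hat V(1-\tau)$. The coefficient of the identity in these elements of $\Z[\Si]$ is $-1$ or $-2$. So we have to avoid fewer than $\ell$ cosets, each of Haar measure at most $1/\ell$, and the claim follows.

Now $\nu_V$ or $\nu_V\sum_{O\in V\backslash\Si}h_O$ has a point of its support outside $Z_V$. For if $\nu_V$ is supported on $Z_V$, then by (4.2) the point $y_Vh_V$ is in the support of $\nu_Vh_O$ for $O=V$ only. The set $Z_V$ is stable under multiplication by $H^\Si$. So the point just found has an open and closed $H^\Si$-stable neighbourhood $U_V$ disjoint from $Z_V$.

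Lift $h$ to $H_S$, and put $u=\cn_L(h)^{-1}$ and $t=g_L^{p-1}\in H_S^\Si$. Restricting the coefficients of $\nu_V\prod_O(1-uh_OT)$ to $U_V$ gives a polynomial in $T$ over $\Fp[[H]]$, whose constant or linear term is non-zero. Since $\cn_L(t)\equiv1\bmod p$ and $tU_V=U_V$, its value at $T=t^{i|V|}$ is
\begin{equation}
\big(\nu_V\,\ee_V(\cn_L(h')^{-1},h')\big)\big|_{U_V}\ ,\qquad\text{where }h'=ht^i.\tag{4.3}
\end{equation}
By Lemma 3(a), the differences of the elements $t^{i|V|}$, $i\ge0$, are not zero divisors. So the polynomial vanishes at only finitely many of them, and for some $i$ the measure (4.3) is non-zero for all $V$. This is an open condition on $h'\in H_S$. By Chebotarev's theorem it holds for some $h'=[\fQ]$, where $\fQ$ lies above a prime $\fq\notin S$ of $K$ that splits completely in $L$. Put $S'=S\cup\{\fq\}$.

Let $U_V'$ be the preimage of $U_V$ in $H_{S'}^+$. For $g'\in G_{S'}$ let $\nu_{V,g'}$ be the reduction modulo $p$ of the corresponding $\tilde z_V$. If $g''\in G_{S'}$ lifts $g$, then $\nu_{V,g''}$ is non-zero on $U_V'$, by (3.3) and (4.3). We have $(1-g''_L)\nu_{V,g'}=(1-g'_L)\nu_{V,g''}$, and $U_V'$ is stable under $g'_L$ and $g''_L$. So by Lemma 3(a), $\nu_{V,g'}$ is non-zero on $U_V'$ for every $g'$ with non-trivial image in $\Gamma_K$.

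Hence $\nu_{V,g'}(y)\ne0$ for some coset $y\subseteq U_V'$ of a $\Si$-stable open subgroup, and this subgroup can be taken arbitrarily small. No point of the compact set $U_V'$ is fixed by any $\si\notin V$. So we can arrange that $\St(y)\le V$. Equality holds because the measure is supported on the $V$-fixed points.
\end{proof}

To prove Theorem B, enlarge the given set until it separates signs, and apply Proposition 10. Then $\tilde z$ is non-degenerate, and so is $z$, by Proposition 7. The theorem is now the second assertion of Lemma 2.\qed

The same argument determines the possible values of the transferred pseudomeasures.

\begin{corollary}
Let $S$ be one of the sets provided by Proposition 10, and let $g\in G_S$ have non-trivial image in $\Gamma_K$. As $\ve$ runs through the $\Si$-invariant locally constant functions $H_S^+\to\zp$, the functions $V\mapsto\int\ve\,d\tilde z_V$ make up exactly $B(\Si)$. In particular the integrals of these $\ve$ against the M\"obius sum $\sum_V\mu(V)\tilde z_V$ make up exactly $|\Si|\zp$.
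\end{corollary}

\begin{proof}
Let $\ve$ be the characteristic function of the orbit of an element $y$ of a finite quotient. Put $P=\St(y)$, and write $z'(V)=\tilde z_V(y)$ for $V\le P$, so that $z'=\sum_{W\le P}n_Wm_W^P$. Then $\ve$ yields the function $\sum_{W\le P}n_Wm_W^\Si\in B(\Si)$. By non-degeneracy, every $P$ occurs with $n_P$ a unit. Induction on $|P|$ shows that all $m_P^\Si$ are obtained. The last assertion follows from $\sum_V\mu(V)m_P^\Si(V)=[\Si:P]\mu^*(P)$.
\end{proof}

\textsc{Remark.} \ The factors $\rho_F$ cannot be omitted. Take $K=\Q$, $L=\Q(\sqrt5)$, $p=2$, $S=\{2\}$ and $g=[3]$. The character $\cn_L^2$ of $H_S^+$ maps the trace ideal into $2\Z_2$. As $\zeta_L(-1)=\frac1{30}$ and $\zeta(-3)=\frac1{120}$, it sends $\tilde\lambda_{g_L}$ to $2$ and $\ver_K^L(\tilde\lambda_g)$ to $\frac73$, and their difference is a $2$-adic unit. It sends $\rho_K=1+[\sqrt5\,]$ to $26$, which restores the congruence.

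For $p=2$ the passage to $H_S^+$ in (2) is needed as well. For the sets $S$ constructed above, $\lambda_{g_L}$ has a coefficient that is a unit, so $2^{-[L:\Q]}\lambda_{g_L}$ is not integral on $H_S$.

Theorem B is proved for suitable $S$, and we do not claim it for every $S$. When $L=K$ and $G_S^+=\Gamma_K$, its assertion about (2) would be the vanishing of the analytic $\mu$-invariant of $K$, on which the present arguments give no information.

\bigskip\bigskip
\textsc{References}

\small
\begin{list}{}{\setlength{\leftmargin}{18mm}\setlength{\labelwidth}{16mm}\setlength{\itemsep}{0pt}}
\item[{[AMRT]}] Ash, A., Mumford, D., Rapoport, M.\ and Tai, Y.-S., \emph{Smooth compactifications of locally symmetric varieties.} 2nd edition, Cambridge University Press (2010)
\item[{[BHYY]}] Bannai, K., Hagihara, K., Yamada, K.\ and Yamamoto, S., \emph{Canonical equivariant cohomology classes generating zeta values of totally real fields.} arXiv:1911.02650
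\item[{[CN]}] Cassou-Nogu\`es, P., \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques.} Invent.\ Math.\ \textbf{51} (1979), 29--59
\item[{[Ch]}] Chevalley, C., \emph{Deux th\'eor\`emes d'arithm\'etique.} J.\ Math.\ Soc.\ Japan \textbf{3} (1951), 36--44
\item[{[DR]}] Deligne, P.\ and Ribet, K., \emph{Values of abelian $L$-functions at negative integers over totally real fields.} Invent.\ Math.\ \textbf{59} (1980), 227--286
\item[{[tD]}] tom Dieck, T., \emph{Transformation groups and representation theory.} Lecture Notes in Math.\ \textbf{766}, Springer (1979)
\item[{[Ji]}] Jin, Y., \emph{On the torsion congruence for zeta functions of totally real fields.} arXiv:2310.04385
\item[{[Ka1]}] Kakde, M., \emph{The main conjecture of Iwasawa theory for totally real fields.} Invent.\ Math.\ \textbf{193} (2013), 539--626
\item[{[Ka2]}] Kakde, M., \emph{Non-commutative $q$-expansions.} arXiv:1411.2729
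\item[{[Kz]}] Katz, N., \emph{Another look at $p$-adic $L$-functions for totally real fields.} Math.\ Ann.\ \textbf{255} (1981), 33--43
\item[{[MR]}] Mazur, B.\ and Rubin, K., \emph{Kolyvagin systems.} Mem.\ Amer.\ Math.\ Soc.\ \textbf{168} (2004), no.\ 799
\item[{[RW7]}] Ritter, J.\ and Weiss, A., \emph{Congruences between abelian pseudomeasures.} Math.\ Res.\ Lett.\ \textbf{15} (2008), 715--725
\item[{[RW9]}] Ritter, J.\ and Weiss, A., \emph{Congruences between abelian pseudomeasures, II.} arXiv:1001.2091
\item[{[RW10]}] Ritter, J.\ and Weiss, A., \emph{On the `main conjecture' of equivariant Iwasawa theory.} J.\ Amer.\ Math.\ Soc.\ \textbf{24} (2011), 1015--1050
\item[{[Se]}] Serre, J.-P., \emph{Sur le r\'esidu de la fonction z\^eta $p$-adique d'un corps de nombres.} C.\ R.\ Acad.\ Sci.\ Paris \textbf{287} (1978), s\'erie A, 183--188
\item[{[Sh]}] Shintani, T., \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers.} J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ \textbf{23} (1976), 393--417
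\end{list}

\end{document}
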